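\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}
\newcommand*{\KET}[1]{{\lvert#1\rangle\!\rangle}}
\newcommand*{\BRA}[1]{{\langle\!\langle#1\rvert}}
\newcommand*{\BRAKET}[2]{\langle\!\langle#1\mid#2\rangle\!\rangle}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\si}{{\mathrm{si}}}
\newcommand*{\dG}{{\widehat{G}}}
\newcommand*{\Cc}{\mathcal{C}_c}
\newcommand*{\B}{\mathcal{B}}
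\newcommand*{\R}{\mathcal{R}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\W}{\mathcal{W}}
\newcommand*{\J}{\mathcal{J}}

\begin{document}

\title[Spectral decompositions via Plancherel's theorem]
{Continuous spectral decompositions\\ via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alcides Buss and Ralf Meyer showed that the category of Fell bundles over
the dual of a locally compact Abelian group~$G$ is equivalent to that of
continuously square-integrable $G$-$C^*$-algebras. We give a short proof
of this theorem in full generality. It uses only scalar Fourier analysis
and textbook facts about Fell bundles and crossed products. Ruy Exel's
spectral theory, on which the original proof rests, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a locally compact Abelian group~$G$ with dual group~$\dG$. By a
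\emph{$G$-$C^*$-algebra} we mean a $C^*$-algebra~$A$ with a strongly
continuous action~$\alpha$ of~$G$.

When $G$ is compact, the eigenspaces of~$\alpha$ form a Fell bundle~$\B$
over~$\dG$, and summation gives an isomorphism $C^*(\B)\to A$. The usual
proof is brief. The map is surjective because trigonometric polynomials
are dense in $L^1(G)$. It is injective because averaging over~$G$ is
faithful and has its values in the unit fiber.

For general~$G$, a Fell bundle~$\B$ over~$\dG$ together with an
equivariant isomorphism $C^*(\B)\to A$ is called a \emph{continuous
spectral decomposition} of~$A$. There may be none, or many. Ruy
Exel~\cite{exel1} determined when one exists, and Alcides Buss and Ralf
Meyer~\cite{BM} classified them by dense, complete, relatively continuous
subspaces~$\R$ of square-integrable elements. Their main theorem
\cite[\S3.3]{BM} says that
\[
\B\mapsto\bigl(C^*(\B),\overline{\Cc(\B)}^{\si}\bigr)
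\qquad\text{and}\qquad
(A,\R)\mapsto\B(A,\R)
\]
are mutually inverse equivalences of categories. Here $\B(A,\R)$ is
built from the Fourier coefficients of the products $\xi\eta^*$ with
$\xi,\eta\in\R$.

The proof in~\cite{BM} draws on the following results.
\begin{enumerate}[(I)]
\item Products of compactly supported sections are integrable for the
  dual action, and their Fourier coefficients are their values
  \cite[Theorem 5.5]{exel2}. This comes from an inversion theorem for
  operator-valued positive definite functions.
\item A second notion of relative continuity is equivalent to the first
  and holds for dual actions \cite[Theorem 7.5, Proposition 10.2]{exel1}.
\item A suitable spectrally invariant set of integrable elements yields a
  Fell bundle~$\B$ with $C^*(\B)\cong A$ \cite[\S11]{exel1}.
\item Fourier inversion holds for integrable elements with absolutely
  integrable Fourier transform \cite[Proposition 6.6]{exel1}.
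\item Complete relatively continuous subspaces correspond to Hilbert
  modules over the crossed product \cite[\S6]{meyer}.
\end{enumerate}
Buss \cite{buss1,buss2} later extended (I) and~(IV) to non-Abelian groups
by means of the Plancherel weight, and in doing so simplified the proof
of~(I). We know of no earlier simplification of the proof as a whole.

This article proves the theorem without quoting any of (I)--(V). The
main point is to compute the operator
$\KET{\xi}\colon h\mapsto\int_G\alpha_t(\xi)h(t)\dd t$ on the dual group.
Let $\xi=\int f(\chi)\dd\chi$ for a compactly supported continuous
section~$f$. After a Fourier transform, $\KET{\xi}$ becomes
\[
L^2(\dG,A)\to A,\qquad k\mapsto\int_\dG f(\chi)k(\chi)\dd\chi .
\]
We use this formula three times. First, the operator is visibly
adjointable, which gives~(I). Second, $\KET{\xi}^*\KET{\xi'}$ has the
continuous compactly supported kernel $f(\chi)^*f'(\omega)$, which gives
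relative continuity without~(II). Third, $\norm{\KET{\xi}}$ depends only
on~$f$ and not on~$A$. This makes $C^*(\B)\to A$ injective, much as for
compact groups. The bundle in~(III) comes from one multiplication rule,
\eqref{eq:rule} below. What we need of (IV) and~(V) takes a few lines each
(Lemmas \ref{lem:fourier} and~\ref{lem:dense}).

Several ingredients are borrowed, although we include their proofs. The
calculus of the operators $\KET{\xi}$ is due to Meyer~\cite{meyer}, and
formula~\eqref{eq:E} goes back to \cite[Lemma 7.4]{exel1}. A remark in
\cite[\S3.1]{BM} announces, without proof, that~(III) can be checked
directly from Meyer's Hilbert module; we carry this out. The space~$\J$,
the use of biduals and the density arguments in Lemma~\ref{lem:dense} and
\S\ref{sec:proof} follow~\cite{BM}. Kernels with values in a Fell bundle
were related to the crossed product by Fernando Abadie~\cite{abadie}; see
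also~\cite{KMQW}.

\section{Preliminaries}

We make no countability assumptions. The Haar measures on $G$ and~$\dG$
are normalized so that the Fourier transform is unitary. For a function or
section~$h$, we write $\norm{h}_p$ for the $L^p$-norm of
$x\mapsto\norm{h(x)}$. Spaces of the form $\Cc$ carry the inductive limit
topology.

Let $(A,\alpha)$ be a $G$-$C^*$-algebra. For $X=G$ or~$\dG$, let
$L^2(X,A)=L^2(X)\otimes A$ be the Hilbert $A$-module with inner product
$\braket{h}{k}=\int h(x)^*k(x)\dd x$. A Bochner measurable function~$h$
with $\norm{h}_2<\infty$ defines an element of norm
$\norm{h}\le\norm{h}_2$. Multiplication by a bounded measurable scalar
function~$\varphi$ is denoted by $m(\varphi)$. We regard $\M(A)$ as the
algebra of adjointable operators on~$A$, so that the strict topology is
the $*$-strong topology.

\subsection{Square-integrable elements}

For $a\in A$, $g\in L^1(G)$, $\chi\in\dG$ and $K\in\Cc(G,A)$, define
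operators on $L^2(G,A)$ by
\begin{gather*}
(\pi(a)h)(t)\defeq\alpha_t(a)h(t),\qquad
\lambda(g)h\defeq g*h,\qquad
M_\chi\defeq m(\overline{\chi}),\\
(\rho_Kh)(t)\defeq\int_G\alpha_t\bigl(K(t^{-1}s)\bigr)h(s)\dd s .
\end{gather*}
The reduced crossed product~$D$ is the closure of $\{\rho_K\}$. We recall
that $\norm{\rho_K}\le\norm{K}_1$ and that $\pi(a)$ and $\lambda(g)$ are
multipliers of~$D$ whose product lies in~$D$. If $e$ and~$g$ run through
contractive approximate units of $A$ and $L^1(G)$, then $\pi(e)\lambda(g)$
is an approximate unit of~$D$. Since $M_\chi\rho_KM_\chi^*=\rho_{\chi K}$,
the formula $\delta_\chi(d)\defeq M_\chi dM_\chi^*$ defines a strongly
continuous action of~$\dG$ on~$D$.

An element $\xi\in A$ is \emph{square-integrable} if
\begin{equation}\label{eq:ket}
\KET{\xi}h\defeq\int_G\alpha_t(\xi)h(t)\dd t,\qquad h\in\Cc(G,A),
\end{equation}
extends to an adjointable operator $L^2(G,A)\to A$ (compare
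Remark~\ref{rem:def}). By continuity, \eqref{eq:ket} then holds whenever
$\norm{h}_1+\norm{h}_2<\infty$. We write $\BRA{\xi}\defeq\KET{\xi}^*$ and
$\BRAKET{\xi}{\eta}\defeq\KET{\xi}^*\KET{\eta}$. Concentrating~$h$ near
the identity shows that $\KET{\xi}=0$ only for $\xi=0$. Norm limits of
adjointable operators are adjointable, so the square-integrable elements
form a Banach space~$A_\si$ for the norm
\[
\norm{\xi}_\si\defeq\norm{\xi}+\norm{\KET{\xi}}.
\]

Put $\alpha_g(\xi)\defeq\int g(t)\alpha_t(\xi)\dd t$ and
$\xi*K\defeq\int\alpha_t(\xi K(t^{-1}))\dd t$. For $\xi\in A_\si$,
substitution in~\eqref{eq:ket} gives
\begin{equation}\label{eq:module}
\KET{\xi a}=\KET{\xi}\pi(a),\qquad
\KET{\alpha_g(\xi)}=\KET{\xi}\lambda(g),\qquad
\KET{\xi*K}=\KET{\xi}\rho_K .
\end{equation}
So these three elements belong to~$A_\si$, and
\begin{equation}\label{eq:estimate}
\norm{\alpha_g(\xi a)}_\si\le\norm{g}_1\norm{\xi}_\si\norm{a},\qquad
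\norm{\xi*K}_\si\le\norm{\xi}_\si\norm{K}_1 .
\end{equation}

\begin{defn}[\cite{meyer,BM}]
A subspace $\R\subseteq A_\si$ is \emph{relatively continuous} if
$\BRAKET{\R}{\R}\subseteq D$. It is \emph{complete} if it is $\si$-closed
and $\R*\Cc(G,A)\subseteq\R$. If it has both properties and is dense
in~$A$, then $(A,\R)$ is a \emph{continuously square-integrable
$G$-$C^*$-algebra}. A \emph{morphism} $(A_1,\R_1)\to(A_2,\R_2)$ is an
equivariant, possibly degenerate, $*$-homomorphism that maps $\R_1$
into~$\R_2$.
\end{defn}

The functions $K(t)=g(t^{-1})a$ with $g\in\Cc(G)$ and $a\in A$ span an
$L^1$-dense subspace of $\Cc(G,A)$, and for them
$\xi*K=\alpha_g(\xi a)$. By~\eqref{eq:estimate}, an $\si$-closed
subspace~$\R$ is therefore complete if and only if
\begin{equation}\label{eq:complete}
\alpha_g(\xi a)\in\R\qquad\text{for all $g\in L^1(G)$, $\xi\in\R$, $a\in A$,}
\end{equation}
and it is enough to test this on dense subsets of these three Banach spaces.

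\subsection{Fourier coefficients}

For $u\in\Cc(\dG)$, let
$\hat u(t)\defeq\int u(\chi)\overline{\chi(t)}\dd\chi$, and put
\[
\J\defeq\{u\in\Cc(\dG)\mid\hat u\in L^1(G)\}.
\]
We have $\widehat{u*v}=\hat u\hat v$, and the functions $\hat u$ with
$u\in\Cc(\dG)$ are dense in $L^2(G)$. Hence $\J$ contains
$\Cc(\dG)*\Cc(\dG)$ and is dense in $\Cc(\dG)$, and
$\{\hat u\mid u\in\J\}$ is dense in $L^1(G)$.

Let $\M_\chi(A)$ consist of the $b\in\M(A)$ with $\alpha_t(b)=\chi(t)b$
for all $t\in G$. The \emph{Fourier coefficient} $E_\chi(w)$ of $w\in A$
is the strict limit, if it exists, of
$\int_C\overline{\chi(t)}\alpha_t(w)\dd t$ as $C$ increases through the
relatively compact measurable subsets of~$G$.

\begin{lem}\label{lem:fourier}
Let $w=\xi\eta^*$ with $\xi,\eta\in A_\si$. Then the net defining
$E_\chi(w)$ is bounded and converges strictly, and
\begin{equation}\label{eq:E}
E_\chi(w)=\KET{\xi}M_\chi\BRA{\eta}\in\M_\chi(A).
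\end{equation}
This is a strictly continuous function of~$\chi$, and
\begin{equation}\label{eq:inversion}
\int_\dG u(\chi)E_\chi(w)\dd\chi=\alpha_{\hat u}(w)
\qquad\text{for all $u\in\J$.}
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in L^1(G)$ be bounded and let $a\in A$. Taking inner products
with $h\in\Cc(G,A)$, we see from~\eqref{eq:ket} that
$m(\varphi)\BRA{\eta}a$ is the function
$t\mapsto\varphi(t)\alpha_t(\eta)^*a$. Another application
of~\eqref{eq:ket} gives
\[
\KET{\xi}\,m(\varphi)\,\BRA{\eta}=\alpha_\varphi(w).
\]
For $\varphi=1_C\overline{\chi}$, the contractions $m(\varphi)$ converge
$*$-strongly to~$M_\chi$. This gives the formula for $E_\chi(w)$, and
translating~$C$ shows that $E_\chi(w)\in\M_\chi(A)$. The remaining claims
hold because $\chi\mapsto M_\chi$ is $*$-strongly continuous and
$\int u(\chi)M_\chi\dd\chi=m(\hat u)$.
\end{proof}

\begin{rem}\label{rem:def}
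The definition of $\xi\in A_\si$ in~\cite{BM} asks that, for each
$a\in A$, the functions $t\mapsto\varphi_i(t)\alpha_t(\xi)^*a$ converge in
$L^2(G,A)$. Here $\varphi_i\in\Cc(G)$, $0\le\varphi_i\le1$, and
$\varphi_i\to1$ locally uniformly. This is equivalent to our definition
\cite{meyer}. Indeed, if $\KET{\xi}$ is adjointable, these functions are
$m(\varphi_i)\BRA{\xi}a$, so they converge. Conversely, their limit~$Sa$
satisfies $\braket{Sa}{h}=a^*\KET{\xi}h$ for $h\in\Cc(G,A)$. Then $S$ is
bounded by the closed graph theorem, so $\KET{\xi}$ is bounded with
adjoint~$S$.
\end{rem}

\begin{lem}\label{lem:dense}
Let $(A,\R)$ be continuously square-integrable. Then $\R$ is the
$\si$-closed span of the elements $\alpha_{\hat u}(\xi\eta^*)$ with
$u\in\J$ and $\xi,\eta\in\R$.
\end{lem}

\begin{proof}
This closed span lies in~$\R$ by~\eqref{eq:complete}.
By~\eqref{eq:estimate} and density, it contains $\alpha_g(\xi e)$ for all
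$g\in L^1(G)$, $\xi\in\R$, $e\in A$. Let $g$ and~$e$ run through
contractive approximate units. Then $\alpha_g(\xi e)\to\xi$ in~$A$. Put
$x=\KET{\xi}$ and $d=\pi(e)\lambda(g)$, so that
$\KET{\alpha_g(\xi e)}=xd$. Since $x^*x\in D$,
\[
\norm{x-xd}^2=\norm{(1-d)^*x^*x(1-d)}\le2\norm{x^*x-x^*xd}\to0.
\qedhere
\]
\end{proof}

\subsection{Fell bundles}

We use the following basic facts from \cite[II.13--14, VIII.5,
VIII.16--17]{FD}. Banach bundles are continuous, and their base
spaces~$X$ are locally compact and Hausdorff.

\begin{enumerate}[(F1)]
\item Let $(\B_x)_{x\in X}$ be Banach spaces. Let $\Sigma$ be a vector
  space of sections that have continuous norm functions and whose values
  are dense in each fiber. Then exactly one Banach bundle topology on
  $\bigsqcup\B_x$ makes all $s\in\Sigma$ continuous. We say that $\Sigma$
  \emph{generates} the bundle.
\item Let $x_i\to x$, $b_i\in\B_{x_i}$, $b\in\B_x$. Then $b_i\to b$ if for
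  each $\varepsilon>0$ there are $c_i\in\B_{x_i}$ and $c\in\B_x$ with
  $c_i\to c$, $\norm{b-c}<\varepsilon$, and
  $\norm{b_i-c_i}<\varepsilon$ eventually.
\item Each element of a Banach bundle~$\B$ is a value of a section in
  $\Cc(\B)$. If $\Sigma$ generates~$\B$ and $J\subseteq\Cc(X)$ has dense
  span, then $J\cdot\Sigma$ has dense span in $\Cc(\B)$ (by a partition of
  unity).
\item For a Fell bundle~$\B$ over~$\dG$, the space $\Cc(\B)$ is a
  $*$-algebra with
  \[
  (f*f')(\chi)=\int_\dG f(\omega)f'(\omega^{-1}\chi)\dd\omega,\qquad
  f^*(\chi)=f(\chi^{-1})^*,
  \]
  in which the products have dense span. Its largest $C^*$-seminorm
  below $\norm{\cdot}_1$ is a norm, with completion $C^*(\B)$. Each
  $b\in\B_\chi$ defines a multiplier of $C^*(\B)$ with
  $(bf)(\omega)=b\,f(\chi^{-1}\omega)$, compatibly with the algebraic
  operations.
\end{enumerate}

If $b_i\to b$, then we may take $c_i=s(x_i)$ in~(F2) for a generating
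section~$s$, because the norm is continuous. Consequently, the continuity
of a fiberwise contractive map that is linear, conjugate-linear or bilinear
\emph{may be tested on generating sections}. The same holds for fiberwise
contractive linear maps into $\M(A)$ with the strict topology.

We give $C^*(\B)$ the dual action of~$G$, for which $t$ multiplies
$f(\chi)$ by $\chi(t)$. A \emph{morphism} of Fell bundles over~$\dG$ is a
continuous, fiber-preserving, fiberwise linear map that respects products
and adjoints. It is contractive by the $C^*$-identity.

\subsection{A Plancherel formula}

The next notion allows us to treat both directions of the main theorem at
once.

\begin{defn}
A \emph{realization} of a Fell bundle~$\B$ over~$\dG$ on a
$G$-$C^*$-algebra~$A$ is a strictly continuous map $\B\to\M(A)$ that
respects products and adjoints, restricts to linear isometries
$\B_\chi\to\M_\chi(A)$, and satisfies
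\[
\phi(f)\defeq\int_\dG f(\chi)\dd\chi\in A\qquad\text{for all $f\in\Cc(\B)$.}
\]
Here we identify each fiber with its image, and the integral is strict.
\end{defn}

By Fubini's theorem, $\phi$ is a $*$-homomorphism. It satisfies
$\norm{\phi(f)}\le\norm{f}_1$ and
\begin{equation}\label{eq:orbit}
\alpha_t(\phi(f))=\int_\dG\chi(t)f(\chi)\dd\chi .
\end{equation}
So it extends to an equivariant $*$-homomorphism
$\phi\colon C^*(\B)\to A$, the \emph{integrated form}.

The multipliers in~(F4) give the \emph{canonical realization} of~$\B$ on
$C^*(\B)$. It is isometric because the unit fiber acts faithfully on
$\Cc(\B)$ and $\norm{b}^2=\norm{b^*b}$. It is strictly continuous because
$b\mapsto bf$ is $\norm{\cdot}_1$-continuous for $f\in\Cc(\B)$. Its
integrated form is the identity because $\int f(\chi)f'\dd\chi=f*f'$.

Let $U\colon L^2(G,A)\to L^2(\dG,A)$ be the inverse of the Plancherel
unitary $u\mapsto\hat u$, tensored with the identity on~$A$. For
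$h\in\Cc(G,A)$, $k\in\Cc(\dG,A)$ and $u\in\J$, we have
\begin{gather}
\braket{k}{Uh}=\int_\dG\int_G\chi(t)\,k(\chi)^*h(t)\dd t\dd\chi,
\label{eq:U}\\
(UM_\chi U^*k)(\omega)=k(\chi^{-1}\omega),\qquad
U\lambda(\hat u)U^*=m(u).
\label{eq:UM}
\end{gather}
On elementary tensors these are the familiar scalar formulas, and they
extend by continuity.

\begin{prop}\label{pro:plancherel}
Let $\B$ be realized on~$A$ and let $f,f'\in\Cc(\B)$. Then
$\phi(f)\in A_\si$. For $a\in A$ and $k\in\Cc(\dG,A)$,
\begin{equation}\label{eq:key}
\bigl(U\BRA{\phi(f)}a\bigr)(\chi)=f(\chi)^*a,\qquad
\KET{\phi(f)}U^*k=\int_\dG f(\chi)k(\chi)\dd\chi .
\end{equation}
Moreover,
\begin{gather}
E_\chi\bigl(\phi(f)\phi(f')^*\bigr)=(f*f'^*)(\chi),\label{eq:values}\\
\norm{\KET{\phi(f)}}^2=\norm{(f*f^*)(1)}\le\norm{f}_2^2 .\label{eq:norm}
\end{gather}
\end{prop}

\begin{proof}
Define $S\colon A\to L^2(\dG,A)$ by $(Sa)(\chi)\defeq f(\chi)^*a$. Then
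$\norm{S}\le\norm{f}_2$ and
$\braket{Sa}{k}=a^*\int f(\chi)k(\chi)\dd\chi$. Hence
$k\mapsto\int f(\chi)k(\chi)\dd\chi$ is bounded and extends to an adjoint
of~$S$. For $h\in\Cc(G,A)$, equations \eqref{eq:U} and~\eqref{eq:orbit} give
\[
a^*S^*Uh=\braket{Sa}{Uh}
=\int_G\int_\dG\chi(t)\,a^*f(\chi)h(t)\dd\chi\dd t
=a^*\KET{\phi(f)}h .
\]
Thus $\KET{\phi(f)}=S^*U$ is adjointable, and \eqref{eq:key} holds. Now
\eqref{eq:E} and~\eqref{eq:UM} give
\[
E_\chi\bigl(\phi(f)\phi(f')^*\bigr)a
=\int_\dG f(\omega)f'(\chi^{-1}\omega)^*a\dd\omega=(f*f'^*)(\chi)\,a .
\]
This is~\eqref{eq:values}. The case $\chi=1$, $f'=f$ yields~\eqref{eq:norm}.
\end{proof}

\begin{cor}\label{cor:injective}
The integrated form $\phi\colon C^*(\B)\to A$ of any realization is
injective.
\end{cor}

\begin{proof}
Equation~\eqref{eq:norm} holds for both the given and the canonical
realization. Hence
\[
\norm{\KET{fc}}=\norm{\KET{\phi(f)\phi(c)}}
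\qquad\text{for all $f,c\in\Cc(\B)$,}
\]
where the left side is computed in $C^*(\B)$. By~\eqref{eq:module}, both
sides are defined for all $c\in C^*(\B)$ and continuous in~$c$, so the
equality persists. If $\phi(c)=0$, then $\KET{fc}=0$ and hence $fc=0$ for
all $f\in\Cc(\B)$. Therefore $c=0$.
\end{proof}

\section{Continuous spectral decompositions}

\subsection{From subspaces to Fell bundles}

Let $(A,\R)$ be continuously square-integrable. Put
\[
\W\defeq\spn\{\xi\eta^*\mid\xi,\eta\in\R\},\qquad
\B_\chi(A,\R)\defeq\overline{E_\chi(\W)}\subseteq\M_\chi(A),
\]
with the closure taken in norm. For $w\in\W$, let $\hat w$ be the section
$\chi\mapsto E_\chi(w)$.

\begin{prop}\label{pro:bundle}
The sections~$\hat w$ generate a Fell bundle $\B(A,\R)$ with these fibers
and the operations of $\M(A)$. The inclusions of the fibers form a
realization on~$A$, and
\begin{equation}\label{eq:phi}
\phi(u\hat w)=\alpha_{\hat u}(w)\qquad\text{for $u\in\J$, $w\in\W$.}
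\end{equation}
\end{prop}

\begin{proof}
Write $\B_\chi$ for $\B_\chi(A,\R)$ and $\F$ for the norm closure of
$\KET{\R}$. Relative continuity gives $\F^*\F\subseteq D$. Completeness
and~\eqref{eq:module} give $\F D\subseteq\F$. By~\eqref{eq:E}, $\B_\chi$ is
the closed span of the operators $[x,\chi,y]\defeq xM_\chi y^*$ with
$x,y\in\F$. They satisfy
\begin{equation}\label{eq:rule}
\begin{aligned}
{}[x,\chi,y]\,[x',\omega,y']&=[x\,\delta_\chi(y^*x'),\chi\omega,y'],\\
[x,\chi,y]^*&=[y,\chi^{-1},x].
\end{aligned}
\end{equation}
Hence $\B_\chi\B_\omega\subseteq\B_{\chi\omega}$ and
$\B_\chi^*=\B_{\chi^{-1}}$. The norm and positivity axioms of a Fell bundle
are inherited from $\M(A)$.

If $\hat w(\chi)=\sum_i[x_i,\chi,y_i]$, then
\[
\hat w(\chi)\hat w(\chi)^*=\sum_{i,j}x_i\,\delta_\chi(y_i^*y_j)\,x_j^*
\]
is norm continuous in~$\chi$. So $\norm{\hat w(\chi)}$ is continuous, and
(F1) provides a Banach bundle~$\B$. The bracket
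$\F\times\dG\times\F\to\B$ is continuous in~$\chi$ for $x,y\in\KET{\R}$,
and $\norm{[x,\chi,y]}\le\norm{x}\norm{y}$. It is therefore jointly
continuous by~(F2). Now \eqref{eq:rule} shows that the product and the
involution are continuous on generating sections, hence continuous.

The generating sections are strictly continuous by
Lemma~\ref{lem:fourier}, so the map $\B\to\M(A)$ is strictly continuous.
Equation~\eqref{eq:phi} is~\eqref{eq:inversion}. The sections $u\hat w$
have dense span in $\Cc(\B)$ by~(F3), so \eqref{eq:phi} implies
$\phi(\Cc(\B))\subseteq A$.
\end{proof}

Let $\theta\colon(A_1,\R_1)\to(A_2,\R_2)$ be a morphism, and let
$\theta''\colon A_1''\to A_2''$ be its normal extension to the biduals.
Bounded strictly convergent nets of multipliers converge weak$^*$ in the
bidual. Applying~$\theta$ to the net that defines $E_\chi(w)$, we get
\begin{equation}\label{eq:functor}
\theta''(E_\chi(w))=E_\chi(\theta(w))
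\qquad\text{for $w\in\spn\R_1\R_1^*$.}
\end{equation}
So $\theta''$ maps generating sections to generating sections and restricts
to a morphism $\B(\theta)\colon\B(A_1,\R_1)\to\B(A_2,\R_2)$. This makes
$(A,\R)\mapsto\B(A,\R)$ a functor.

\subsection{From Fell bundles to subspaces}

Let $\B$ be a Fell bundle over~$\dG$ and let $A=C^*(\B)$. For the canonical
realization, Proposition~\ref{pro:plancherel} gives
$\Cc(\B)\subseteq A_\si$ and
\begin{equation}\label{eq:sinorm}
\norm{f}_\si=\norm{f}+\norm{(f*f^*)(1)}^{1/2}\le\norm{f}_1+\norm{f}_2 .
\end{equation}
Let $\R(\B)$ be the $\si$-closure of $\Cc(\B)$.

\begin{prop}\label{pro:subspace}
The pair $(C^*(\B),\R(\B))$ is continuously square-integrable.
\end{prop}

\begin{proof}
Density is clear. For $g\in L^1(G)$, the map $\alpha_g$ multiplies sections
by the continuous function $\chi\mapsto\int g(t)\chi(t)\dd t$. Hence
$\alpha_g(f*f')\in\Cc(\B)$ for $f,f'\in\Cc(\B)$, and $\R(\B)$ is complete
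by~\eqref{eq:complete}.

For relative continuity, let $\mathcal{P}$ be the pull-back of~$\B$ along
the map $\dG\times\dG\to\dG$, $(\chi,\omega)\mapsto\chi^{-1}\omega$. For
$\kappa\in\Cc(\mathcal{P})$ and $k\in\Cc(\dG,A)$, put
\[
(I_\kappa k)(\chi)\defeq\int_\dG\kappa(\chi,\omega)k(\omega)\dd\omega .
\]
We have $a^*(I_\kappa k)(\chi)=\braket{\kappa(\chi,\cdot)^*a}{k}$ for
$a\in A$. The Cauchy--Schwarz inequality gives
$\norm{(I_\kappa k)(\chi)}\le\norm{\kappa(\chi,\cdot)}_2\norm{k}$. So
$I_\kappa$ extends to $L^2(\dG,A)$, with
$\norm{I_\kappa}\le\norm{\kappa}_2$.

We claim that $I_\kappa\in UDU^*$ for every~$\kappa$. Let $f\in\Cc(\B)$.
By~\eqref{eq:orbit}, $\pi(f)h=\int f(\zeta)M_\zeta^*h\dd\zeta$, where
$f(\zeta)$ acts on the tensor factor~$A$ and thus commutes with~$U$.
By~\eqref{eq:UM},
\[
(U\pi(f)U^*k)(\chi)=\int_\dG f(\zeta)k(\zeta\chi)\dd\zeta
=\int_\dG f(\chi^{-1}\omega)k(\omega)\dd\omega .
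\]
For $\kappa(\chi,\omega)=u(\chi)v(\omega)f(\chi^{-1}\omega)$ with
$u,v\in\J$, it follows that
\[
I_\kappa=U\lambda(\hat u)\pi(f)\lambda(\hat v)U^*\in UDU^*.
\]
The sections $f(\chi^{-1}\omega)$ generate~$\mathcal{P}$, and the functions
$u(\chi)v(\omega)$ have dense span in $\Cc(\dG\times\dG)$. So these kernels
have dense span in $\Cc(\mathcal{P})$ by~(F3), and the claim follows.

For $f,f'\in\Cc(\B)$, equation~\eqref{eq:key} says that
$U\BRAKET{f}{f'}U^*=I_\kappa$ with
$\kappa(\chi,\omega)=f(\chi)^*f'(\omega)$. Thus $\BRAKET{f}{f'}\in D$, and
this passes to the $\si$-closure.
\end{proof}

A morphism $\psi\colon\B\to\B'$ induces an equivariant $*$-homomorphism
$\psi_*\colon C^*(\B)\to C^*(\B')$ with $\psi_*f=\psi\circ f$.
By~\eqref{eq:sinorm}, it is $\si$-contractive on $\Cc(\B)$. Since $\R(\B')$
is a Banach space, $\psi_*$ maps $\R(\B)$ into $\R(\B')$. So
$\B\mapsto(C^*(\B),\R(\B))$ is a functor as well.

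\subsection{The main theorem}

The two functors above are those of \cite[\S\S3.1--3.2]{BM}.

\begin{thm}[Buss--Meyer]\label{the:main}
Let $G$ be a locally compact Abelian group.
\begin{enumerate}[(i)]
\item For every Fell bundle~$\B$ over~$\dG$, the canonical realization is a
  natural isomorphism
  \[
  \B\cong\B\bigl(C^*(\B),\R(\B)\bigr).
  \]
\item For every continuously square-integrable $G$-$C^*$-algebra $(A,\R)$,
  integration of sections is a natural isomorphism
  \[
  \bigl(C^*(\B(A,\R)),\R(\B(A,\R))\bigr)\cong(A,\R).
  \]
\end{enumerate}
Thus the two functors are mutually inverse equivalences of categories.
\end{thm}

The classification of decompositions in~\cite{BM} is a formal consequence.
Call two continuous spectral decompositions $(\B,\phi)$ and $(\B',\phi')$
of~$A$ \emph{isomorphic} if $\phi=\phi'\circ\psi_*$ for an isomorphism
$\psi\colon\B\to\B'$.

\begin{cor}
The map $(\B,\phi)\mapsto\phi(\R(\B))$ is a bijection from the isomorphism
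classes of continuous spectral decompositions of~$A$ onto the set of
complete, relatively continuous subspaces of~$A_\si$ that are dense in~$A$.
\end{cor}

Indeed, the map is onto by~(ii), and it is one-to-one because an
equivalence of categories is fully faithful.

\subsection{Proof of the main theorem}\label{sec:proof}

(i) Let $A=C^*(\B)$ and $\R=\R(\B)$, and let $\W_0\subseteq\W$ be the span
of all $f*f'^*$ with $f,f'\in\Cc(\B)$. By~\eqref{eq:values},
\[
w(\chi)=E_\chi(w)\qquad\text{in $\M(A)$, for all $w\in\W_0$.}
\]
The elements on the left are dense in~$\B_\chi$ by (F3) and~(F4). Those on
the right are dense in $\B_\chi(A,\R)$, because
$\norm{E_\chi(\xi\eta^*)}\le\norm{\xi}_\si\norm{\eta}_\si$
by~\eqref{eq:E}. So the two bundles have the same fibers and operations.
Both are generated by the sections in~$\W_0$, so their topologies agree
by~(F1).

For a morphism~$\psi$ and $w\in\W_0$, equation~\eqref{eq:functor} shows
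that $\B(\psi_*)$ sends $w(\chi)$ to $E_\chi(\psi_*w)=\psi(w(\chi))$. This
proves naturality.

\smallskip
(ii) Let $\B=\B(A,\R)$, and let $\phi\colon C^*(\B)\to A$ be the integrated
form of the realization in Proposition~\ref{pro:bundle}. It is injective by
Corollary~\ref{cor:injective}. Let $V$ be the span of the sections
$u\hat w$ with $u\in\J$ and $w\in\W$. By (F3) and~\eqref{eq:sinorm}, $V$ is
$\si$-dense in $\R(\B)$. By \eqref{eq:phi} and Lemma~\ref{lem:dense},
$\phi(V)$ is an $\si$-dense subspace of~$\R$. In particular, $\phi$ has
dense range, so it is an equivariant $*$-isomorphism. It therefore maps
$C^*(\B)_\si$ isometrically onto~$A_\si$. Taking the closures of $V$ and
$\phi(V)$ gives $\phi(\R(\B))=\R$.

Finally, let $\theta\colon(A_1,\R_1)\to(A_2,\R_2)$ be a morphism, and let
$\phi_1,\phi_2$ be the integrated forms. By \eqref{eq:phi}
and~\eqref{eq:functor}, both $\theta\circ\phi_1$ and
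$\phi_2\circ\B(\theta)_*$ send $u\hat w$ to $\alpha_{\hat u}(\theta(w))$.
Hence they are equal, which is naturality.\qed

\section{Examples}

Two familiar cases illustrate Proposition~\ref{pro:plancherel} and
Corollary~\ref{cor:injective}.

\begin{exmp}
Let $A=\mathcal{C}_0(G)$ with $\alpha_t(a)(s)=a(st)$. The map
$(\chi,z)\mapsto z\chi$ realizes the trivial line bundle
$\dG\times\mathbb{C}$ on~$A$, and $\phi$ is the inverse Fourier transform.
Equation~\eqref{eq:values} for $\chi=1$ is Parseval's identity
\[
\int_G\phi(f)(t)\,\overline{\phi(f')(t)}\dd t
=\int_\dG f(\chi)\,\overline{f'(\chi)}\dd\chi .
\]
\end{exmp}

\begin{exmp}
Let $\B$ be any Fell bundle over~$\dG$. The regular representation
$\Lambda\colon C^*(\B)\to C^*_{\mathrm{r}}(\B)$ is an equivariant
surjection, and its extension to multipliers is faithful on the unit fiber.
Composing this extension with the canonical realization gives a realization
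with integrated form~$\Lambda$. So $\Lambda$ is injective by
Corollary~\ref{cor:injective}. The known amenability of Fell bundles over
Abelian groups, which we have not used, is thus a by-product of the proof.
\end{exmp}

\end{document}
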